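\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{cor}[thm]{COROLLARY}
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}

\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ofM}{\overline{\mathfrak{M}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Classifying matchbox manifolds without equicontinuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when two return equivalent minimal matchbox manifolds must be homeomorphic, with no assumption of equicontinuity or of an invariant measure. For Cantor bundles with a simply connected leaf, we prove that they must be whenever the bases are closed locally symmetric manifolds of nonpositive curvature. In particular, return equivalence classifies all aperiodic repetitive tiling spaces of finite local complexity. In dimension at least five the same holds over arbitrary aspherical bases, provided that the monodromy has finite dynamic asymptotic dimension. Over the torus $\mT^n$ we classify all minimal Cantor bundles, and show that return equivalence is a complete invariant for them exactly when $n\le 2$.
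\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A matchbox manifold is a continuum which is locally the product of a Euclidean ball and a totally disconnected space. Its path components are the leaves of a foliation. A large supply of examples comes from letting the fundamental group of a closed manifold $M$ act minimally on a Cantor set. The suspension of this \emph{monodromy} action is a \emph{minimal Cantor bundle} over $M$. Equicontinuous actions give the weak solenoids. Free actions of $\mZ^n$ give, up to homeomorphism, all spaces of aperiodic repetitive tilings of $\mR^n$ with finite local complexity under translations \cite{SW}.

Two minimal matchbox manifolds are \emph{return equivalent} if their holonomy pseudogroups become conjugate on suitable nonempty clopen transversals. This relation is implied by homeomorphism \cite[Theorem~1.1]{CHL}, and the classification problem is to decide when the converse holds. Aarts and Oversteegen \cite{AO} proved the converse for orientable one-dimensional spaces. Clark, Hurder and Lukina proved it for weak solenoids over tori \cite[Theorem~1.3]{CHL}. They also proved it for weak solenoids with a simply connected leaf, when all finite covers of the bases are aspherical and topologically rigid \cite[Theorem~1.5]{CHL}. Their method is to pass to finite covers of the bases and apply the Borel Conjecture there; see also \cite{HL}. For a general minimal action no such covers are available.

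Beyond the equicontinuous case, the closest result is due to Clark and Sadun \cite{CS}. They proved the converse for tiling spaces under ergodic and cohomological hypotheses which supply arbitrarily small cocycles, and they showed that such cocycles need not exist. The description of homeomorphisms of tiling spaces by Julien and Sadun \cite{JS} assumes unique ergodicity. For negatively curved leaves there are Mostow rigidity theorems, such as those of Pansu and Zimmer \cite{PZ} and of Alcalde Cuesta, Mart\'inez and Verjovsky \cite{AMV}. These produce leafwise isometries, and assume an invariant transverse measure. Our first theorem needs none of these hypotheses.

\begin{thm}\label{thm-sym}
Let $\fM_1$ and $\fM_2$ be minimal Cantor bundles over closed locally symmetric $n$-manifolds of nonpositive curvature, each with a simply connected leaf. Then $\fM_1$ and $\fM_2$ are homeomorphic if and only if they are return equivalent.
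\end{thm}

There is no restriction on $n$, and the two bases may differ. The theorem covers flat manifolds, hyperbolic manifolds and all aspherical surfaces. By \cite{SW}, the case of tori gives:

\begin{cor}\label{cor-tilings}
Two spaces of aperiodic repetitive tilings of $\mR^n$, with finite local complexity under translations, are homeomorphic if and only if they are return equivalent.
\end{cor}

In the second theorem, the rigidity assumption on the base in \cite[Theorem~1.5]{CHL} is replaced by a condition on the dynamics, which we recall in Section~\ref{sec-bundles}.

\begin{thm}\label{thm-dad}
Let $\fM_1$ and $\fM_2$ be minimal Cantor bundles over closed smooth aspherical $n$-manifolds, each with a simply connected leaf. Assume that either
\begin{enumerate}
\item $n\ge5$ and the monodromy of $\fM_1$ has finite dynamic asymptotic dimension; or
\item both bases are infra-nilmanifolds and the monodromy of $\fM_1$ is free.
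\end{enumerate}
Then $\fM_1$ and $\fM_2$ are homeomorphic if and only if they are return equivalent.
\end{thm}

Every free Cantor action of a virtually polycyclic group has finite dynamic asymptotic dimension \cite{CJMST}. Every group of finite asymptotic dimension has a free minimal Cantor action with this property \cite[Theorem~1.3]{GWY}.

Over tori, \cite[Theorem~1.3]{CHL} assumes nothing about the leaves, so one may hope to delete equicontinuity from it outright. We determine exactly what happens. If $K\subset\mZ^n$ is the kernel of the monodromy, then translation along $K\otimes\mR$ makes $\fM$ a principal torus bundle over a minimal Cantor bundle $\ofM$ with simply connected leaves. We call two actions \emph{coupled} if their transformation groupoids are Morita equivalent (Definition~\ref{def-coupling}). This refines return equivalence by keeping track of stabilizers.

\begin{thm}\label{thm-tori}
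Let $\fM_1$ and $\fM_2$ be minimal Cantor bundles over $\mT^n$.
\begin{enumerate}
\item They are homeomorphic if and only if their monodromy actions are coupled.
\item They are return equivalent if and only if $\ofM_1$ and $\ofM_2$ are homeomorphic.
\item Return equivalence implies homeomorphism if $n\le2$, or if each monodromy action is free or equicontinuous.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm-example}
For each $n\ge3$ there are minimal Cantor bundles over $\mT^n$, all of whose leaves are homeomorphic to $\mR^2\times\mT^{n-2}$, which are return equivalent and not homeomorphic.
\end{thm}

A coupling provides an equivariant family of quasi-isometries between the universal covers of the bases, and our task is to replace these by homeomorphisms. On symmetric spaces of noncompact type, minimality forces a canonical replacement to work. Elsewhere we cover $\fM_1$ by boxes in boundedly many colours, and build the homeomorphism one colour at a time. This induction follows the pattern of Edwards and Kirby \cite{EK}, with clopen colourings like those in \cite{CJMST}. For Theorem~\ref{thm-dad}(1), each step rests on a relative form of the bounded rigidity theorem of \cite{CFY,GTY}, which we deduce from the absolute form by a conformal change of metric.

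We do not prove the converse for all aspherical bases and all minimal actions with a simply connected leaf. Section~\ref{subsec-open} describes the cases that remain.

\section{Standard forms for Cantor bundles}\label{sec-bundles}

For $i=1,2$, let $M_i$ be a closed connected smooth aspherical manifold with universal cover $E_i$ and deck group $G_i$. This group is torsion-free. Let $G_i$ act minimally on a Cantor set $X_i$, and form the quotient by the diagonal action,
$$\fM_i=(E_i\times X_i)/G_i .$$
The leaf through $x\in X_i$ is the quotient of $E_i$ by the stabilizer of $x$. Thus if one leaf is simply connected, the points with trivial stabilizer are dense in $X_i$. We also use the standard fact that a minimal action, restricted to a normal subgroup of finite index, splits into finitely many clopen minimal sets.

Metrics on $E_i$ are always proper, geodesic and $G_i$-invariant. We write $\cN_r(A)$ for the open $r$-neighbourhood of $A$. Two maps are \emph{within $\e$} if their values are at distance at most $\e$ wherever both are defined.

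\begin{defn}
An \emph{$(m,R)$-cover} of $E_1$ is an indexed cover by bounded sets, called \emph{pieces}, each with a colour in $\{1,\dots,m\}$, such that the $R$-neighbourhoods of the pieces of any one colour are pairwise disjoint.

An \emph{$(m,R)$-box cover} of $\fM_1$ is a finite list of coloured pairs $(P,V)$, with $P\subset E_1$ bounded and $V\subset X_1$ clopen, having the following property. For every $x\in X_1$, the sets $gP$, indexed by the pairs $(P,V)$ and the $g\in G_1$ with $g^{-1}x\in V$, form an $(m,R)$-cover of $E_1$. These sets are the \emph{pieces at $x$}.
\end{defn}

Give $G_1$ a left-invariant word metric. The \emph{$R'$-components} of a subset are the classes of the equivalence relation on it generated by being at distance at most $R'$. The action on $X_1$ has \emph{finite dynamic asymptotic dimension} \cite{GWY} if there is an $m$ with the following property. For every $R'$ there is a clopen partition $U_1,\dots,U_m$ of $X_1$ such that the $R'$-components of the sets
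$$T_i(x)=\{g\in G_1\mid g^{-1}x\in U_i\},\qquad x\in X_1,\quad 1\le i\le m,$$
have uniformly bounded diameter. Fixing $x$ shows that $G_1$ then has finite asymptotic dimension.

\begin{lemma}\label{lem-dadcover}
If the action on $X_1$ has finite dynamic asymptotic dimension, then there is an $m$ such that $\fM_1$ has an $(m,R)$-box cover for every $R$.
\end{lemma}
\proof
Choose a compact $\Delta\subset E_1$ with $G_1\Delta=E_1$. Take $R'$ so large that $\cN_R(g\Delta)$ and $\cN_R(g'\Delta)$ are disjoint when $d(g,g')>R'$. The $R'$-components are translates of finitely many finite sets $F$, which we take in distinct $G_1$-orbits. No $g\ne1$ preserves $F$, because $G_1$ is torsion-free. The set $V_{F,i}$ of all $x$ such that $F$ is a component of $T_i(x)$ is clopen. The pairs $(F\Delta,V_{F,i})$, with colour $i$, form the box cover.
\endproof

\begin{lemma}\label{lem-marker}
Let $m$ be the largest size of a $\frac12$-separated subset of a ball of radius $6$ in $E_1$. Then $E_1$ has an $(m,2)$-cover by unit balls. Suppose also that no $g\ne1$ which moves some point of $E_1$ by less than $6$ has a fixed point in $X_1$. Then $\fM_1$ has an $(m,2)$-box cover whose pieces are unit balls.
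\end{lemma}
\proof
For the first claim, colour a maximal $\frac12$-separated set greedily, so that points at distance less than $6$ get different colours.

For the second, let $D\subset E_1$ be a finite union of orbits with $\cN_{1/2}(D)=E_1$. In the Cantor set $T=(D\times X_1)/G_1$, call $[a,x]$ and $[b,x]$ adjacent when $0<d(a,b)<6$. Adjacency is the union of the graphs of finitely many homeomorphisms between clopen sets. By hypothesis, no point is adjacent to itself. So $T$ has a finite clopen partition $T_1,\dots,T_l$ in which no cell contains adjacent points.

Go through the cells in order. Select $[a,x]\in T_j$ if no $[b,x]$ with $d(a,b)<\frac12$ has already been selected, and give it the least colour not used by its selected neighbours. All these conditions are clopen. In each $E_1\times\{x\}$ the selected points are $\frac12$-separated, so $m$ colours suffice, and the unit balls about them cover. Taking one $a$ from each orbit in $D$ now gives the list of boxes.
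\endproof

\section{Return equivalence}\label{sec-return}

In this notation, a return equivalence is a homeomorphism $h\colon W_1\to W_2$ between nonempty clopen sets $W_i\subset X_i$ which conjugates the pseudogroups of maps that are locally given by group elements. This is the notion in the introduction of \cite{CHL}. It is implied by the formulation in \cite[Definition~3.1]{CHL}. Set $\Gamma=G_1\times G_2$.

\begin{defn}\label{def-coupling}
A \emph{coupling} of the two actions is a $\Gamma$-space $Z$ with a $G_1$-equivariant principal $G_2$-bundle $p_1\colon Z\to X_1$ and a $G_2$-equivariant principal $G_1$-bundle $p_2\colon Z\to X_2$.

A \emph{family} is a continuous map $Z\times E_1\to E_2$, written $(z,a)\mapsto f_z(a)$, such that $f_{(g_1,g_2)z}=g_2f_zg_1^{-1}$.
\end{defn}

The group $\Gamma$ acts minimally on $Z$, and $(E_i\times Z)/\Gamma=\fM_i$. Both bundles $p_i$ are trivial, since their bases are Cantor sets. The next statement adapts the standard correspondence between topological couplings and continuous orbit equivalence; see \cite{Li}.

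\begin{prop}\label{prop-coupling}
\begin{enumerate}
\item If $\fM_1$ and $\fM_2$ are homeomorphic, the actions are coupled.
\item Coupled actions are return equivalent.
\item If $\fM_1$ and $\fM_2$ are return equivalent and each has a simply connected leaf, the actions are coupled.
\item If a coupling carries a family of homeomorphisms, then $\fM_1$ and $\fM_2$ are homeomorphic.
\end{enumerate}
\end{prop}
\proof
(1) Given a homeomorphism $H$, let $Z$ be the space of triples $(x_1,x_2,\widetilde H)$, where $\widetilde H\colon E_1\to E_2$ is a homeomorphism with $H[a,x_1]=[\widetilde Ha,x_2]$ for all $a$. The group $\Gamma$ acts in the evident way. For fixed $x_1$, the lifts of $a\mapsto H[a,x_1]$ to the covering $E_2\times X_2$ form one free $G_2$-orbit. Each lift is a homeomorphism onto some $E_2\times\{x_2\}$, with inverse a lift of $H^{-1}$. It extends continuously to nearby $x_1$, because $E_1$ is contractible. Hence $Z\to X_1$ is a principal $G_2$-bundle, and the other projection is treated symmetrically.

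(2) Take $h=p_2p_1^{-1}$ on a nonempty compact open set on which $p_1$ and $p_2$ are injective.

(3) Points with trivial stabilizer are dense, so a group element is determined by its germ at any point. For $x,gx\in W_1$ there is therefore a unique $c(g,x)\in G_2$ with $hg=c(g,x)h$ near $x$. The map $c$ is locally constant, and $(g,x)\mapsto(c(g,x),hx)$ is an isomorphism of the restricted transformation groupoids. Put
$$Z=(G_1\times G_2\times W_1)/\!\sim,\qquad (g_1,g_2,gx)\sim(g_1g,\,g_2c(g,x),\,x),$$
with $\Gamma$ acting by left multiplication. Set $p_1[g_1,g_2,x]=g_1x$ and $p_2[g_1,g_2,x]=g_2h(x)$. The sets $g_1W_1$ cover $X_1$ by minimality, and over each of them $p_1$ is the trivial $G_2$-bundle. The same holds for $p_2$ with the roles exchanged.

(4) The map $(a,z)\mapsto(h_z(a),z)$ induces a continuous bijection of the compact Hausdorff quotients.
\endproof

A \emph{$(\lambda,c)$-quasi-isometry} is a map $f$ with $c$-dense image such that $\lambda^{-1}d(a,b)-c\le d(fa,fb)\le\lambda d(a,b)+c$.

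\begin{lemma}\label{lem-family}
Every coupling carries a family. For every family there is a $\lambda$ such that all the maps $f_z$ are $(\lambda,\lambda)$-quasi-isometries.
\end{lemma}
\proof
A family is a section of the bundle $(E_2\times E_1\times Z)/\Gamma\to\fM_1$. The fibre is contractible and the base is compact, so a section exists \cite{Dold}. Likewise there is a family $f'_z\colon E_2\to E_1$. The quantities $\sup_{d(a,b)\le1}d(f_za,f_zb)$ and $d(f'_zf_za,a)$ are $\Gamma$-invariant and locally bounded on $E_1\times Z$, hence bounded. So are their analogues on $E_2\times Z$. Since the metrics are geodesic, the claim follows.
\endproof

\section{Gluing embeddings}\label{sec-gluing}

From now on $E_1$ and $E_2$ have the same dimension. An \emph{embedding} is a continuous injection defined on an open set. It is an open map, by invariance of domain.

Fix an integer $m\ge1$, numbers $r,s>0$ and $0<\e_0\le\dots\le\e_m$, and put $R=(m+1)r+s$. Consider the following conditions on a map $f\colon E_1\to E_2$ and an $(m,R)$-cover.
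\begin{itemize}
\item[(G1)] If $d(fa,fb)\le2\e_m$, then $d(a,b)<s$.
\item[(G2)] Let $P$ be a piece of colour $i$, and let $A\subset\cN_R(P)$, possibly empty. Every embedding of $\cN_r(A)$ within $\e_{i-1}$ of $f$ agrees on $A$ with an embedding of $\cN_R(P)$ within $\e_i/2$ of $f$.
\end{itemize}

\begin{prop}\label{prop-gluing}
\begin{enumerate}
\item Assume \textup{(G1)} and \textup{(G2)}, and let $A_0\subset E_1$. Every embedding of $\cN_R(A_0)$ within $\e_0$ of $f$ agrees on $A_0$ with an embedding of $E_1$ within $\e_m$ of $f$.
\item Suppose that a family $f_z$ and an $(m,R)$-box cover are given, and that each $f_z$ satisfies \textup{(G1)} and \textup{(G2)} for the pieces at $p_1(z)$. Then $Z$ carries a family of homeomorphisms.
\end{enumerate}
\end{prop}
\proof
(1) Let $r_i=(m+1-i)r$, and let $A_i$ be the union of $A_0$ and the pieces of colour at most $i$. We construct embeddings $u_i$ of $\cN_{r_i}(A_i)$ within $\e_i$ of $f$, starting from the given one. For a piece $P$ of colour $i$, put
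$$A_P=\cN_R(P)\cap\cN_{r_i}(A_{i-1}).$$
Then $u_{i-1}$ is defined on $\cN_r(A_P)$. So (G2) gives an embedding $v_P$ of $\cN_R(P)$ which equals $u_{i-1}$ on $A_P$. Let $u_i=u_{i-1}$ on $\cN_{r_i}(A_{i-1})$, and let $u_i=v_P$ on $\cN_{r_i}(P)$. These definitions are compatible, and $u_i=v_P$ at every point of its domain in $\cN_R(P)$.

If $u_i(a)=u_i(b)$, then $d(a,b)<s$ by (G1). Either $a$ and $b$ both lie in $\cN_{r_i}(A_{i-1})$, or one lies in some $\cN_{r_i}(P)$ and then both lie in $\cN_R(P)$. In either case $a=b$. The map $u_m$ is the required embedding.

(2) We run this induction for all $z$ at once, with $A_0=\emptyset$. We arrange that the maps $u_{i,z}$ are equivariant, and that on each bounded set both $u_{i,z}$ and its domain are locally constant in $z$.

Fix a continuous section $\sigma$ of $p_1$. Let $(P,V)$ be a box of colour $i$. For $x\in V$, choose $v_P$ for the parameter $z=\sigma(x)$. For $x'$ near $x$, the set $A_P$ and the restriction of $u_{i-1,\sigma(x')}$ to it are unchanged, and $v_P$ is still within $\e_i$ of $f_{\sigma(x')}$. So we may choose embeddings $v_{P,x}$ which are constant on the cells of a finite clopen partition of $V$.

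Now let $g_1P$ be a piece at $p_1(z)$. Then $z=(g_1,g_2)\sigma(x)$ for a unique $g_2\in G_2$ and $x\in V$, and on $\cN_R(g_1P)$ we use $g_2v_{P,x}g_1^{-1}$. These choices are equivariant. They are locally constant on bounded sets, because only finitely many of the sets $\cN_R(g_1P)$ meet a given bounded set.

Finally, $u_{m,z}$ is an embedding of $E_1$ at bounded distance from a quasi-isometry. It is thus proper and open, hence a homeomorphism onto $E_2$.
\endproof

To verify (G2) at small scales we use the deformation theorem of Edwards and Kirby \cite[Theorem~5.1]{EK}, in the following standard form. It holds in all dimensions.

\begin{thm}\label{thm-EK}
Let $C$ be a compact subset of an open set $U$ in a metrized manifold $E$ without boundary. For each $\eta>0$ there is a $\delta>0$ such that every embedding $U\to E$ within $\delta$ of the inclusion agrees on $C$ with a homeomorphism of $E$ within $\eta$ of the identity.
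\end{thm}

By a \emph{modulus} we mean a nondecreasing function $\omega$ with $\omega(t)\to0$ as $t\to0$.

\begin{lemma}\label{lem-small}
Let $s=1$ and $r=1/(m+1)$, so that $R=2$. Given a modulus $\omega$ and $\eta>0$, there are $0<\e_0\le\dots\le\e_m=\eta$ with the following property. Condition \textup{(G2)} holds whenever the pieces are unit balls and, on each ball of radius $4$, the map $f$ is within $\e_0$ of a homeomorphism $\phi\colon E_1\to E_2$ such that $\phi$ and $\phi^{-1}$ have modulus of continuity $\omega$. The numbers $\e_i$ depend only on $m,\omega,\eta$ and the isometry type of $E_1$.
\end{lemma}
\proof
We first claim that for each $\eta'>0$ there is a $\delta>0$ with this property: if $A\subset E_1$ has diameter at most $6$, then every embedding $\cN_{\eta'}(A)\to E_1$ within $\delta$ of the inclusion agrees on $A$ with a homeomorphism within $\eta'$ of the identity. By cocompactness, we may assume that $A$ lies in a fixed compact set. Cover that set by finitely many closed balls of radius $\eta'/4$, and let $C$ be the union of those meeting $A$. Then $A\subset C$ and $\cN_{\eta'/2}(C)\subset\cN_{\eta'}(A)$. There are only finitely many possible sets $C$, so Theorem~\ref{thm-EK} proves the claim.

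Choose the $\e_i$ by downward induction. Given $\e_i$, take $\eta'\le r$ with $\omega(\eta')\le\e_i/4$, and let $\delta$ be as in the claim. Take $\e_{i-1}\le\e_i/4$ with $\omega(2\e_{i-1})\le\delta$. Let $u$ be an embedding as in (G2), and let $\phi$ approximate $f$ on the ball of radius $4$ concentric with $P$. Then $\phi^{-1}u$ is within $\delta$ of the inclusion. So it agrees on $A$ with a homeomorphism $e$ within $\eta'$ of the identity. On $\cN_2(P)$, the map $\phi e$ is within $\omega(\eta')+\e_0\le\e_i/2$ of $f$.
\endproof

Taking $f$ to be the identity and $\eta=1/4$, and using Lemma~\ref{lem-marker} and Proposition~\ref{prop-gluing}(1), we obtain a uniform version of Theorem~\ref{thm-EK}.

\begin{cor}\label{cor-uniformEK}
There is a $\delta>0$ such that, for every $A\subset E_1$, each embedding $\cN_2(A)\to E_1$ within $\delta$ of the inclusion agrees on $A$ with an embedding $E_1\to E_1$ within $1$ of the identity.
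\end{cor}

\section{Proofs of main theorems}\label{sec-proofs}

By Proposition~\ref{prop-coupling}, Theorems~\ref{thm-sym} and \ref{thm-dad} follow once we show that a given coupling $Z$ carries a family of homeomorphisms.

\subsection{Rescaling a Carnot factor}

A Carnot group carries a left-invariant Carnot--Carath\'eodory metric, together with dilations which multiply this metric by any given positive factor. Euclidean space is the abelian case.

\begin{prop}\label{prop-carnot}
Let $E_i=N_i\times Y_i$, where $N_i$ is a Carnot group and $Y_i$ is a symmetric space or a point, and let $G_i$ act by products of isometries of the two factors. Assume that:
\begin{itemize}
\item[(i)] there are homeomorphisms $\bar h_z\colon Y_1\to Y_2$, continuous in $z$, with $\bar h_{(g_1,g_2)z}=g_2\bar h_zg_1^{-1}$;
\item[(ii)] for some $\rho>0$, no $g\ne1$ in $G_1$ which moves a point of $Y_1$ by less than $\rho$ has a fixed point in $X_1$.
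\end{itemize}
Then $Z$ carries a family of homeomorphisms.
\end{prop}
\proof
Scale $Y_1$ so that $\rho\ge6$. For $t\ge1$, give $E_i$ the metric $d_t=t^{-1}d_{N_i}+d_{Y_i}$. By dilation, the isometry type of $(E_1,d_t)$ does not depend on $t$. Lemma~\ref{lem-marker} therefore gives an $(m,2)$-box cover by unit balls for each $t$, with $m$ independent of $t$.

Take any family, and replace its second component by $\bar h_z$. This gives a family
$$f_z(a,y)=(q_z(a,y),\bar h_z(y)),$$
which consists of uniform quasi-isometries for $d_1$. Since $\Gamma$ is cocompact on $Z\times Y_i$, the maps $\bar h_z^{\pm1}$ have a common finite modulus of continuity $\omega_0$.

There is a $\lambda$ such that every $q_z(\cdot,y)\colon N_1\to N_2$ is a $(\lambda,\lambda)$-quasi-isometry. The distance estimates are inherited from $f_z$. For coarse density, note that if $f_z(a,y')$ is near $(b,\bar h_zy)$, then $y'$ is near $y$, and so $q_z(a,y)$ is near $b$.

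Put $\omega(\tau)=\lambda\tau+\omega_0(\tau)$, choose $\eta$ with $\omega(2\eta)<\frac12$, and take the $\e_i$ from Lemma~\ref{lem-small}. They do not depend on $t$. If the images of $(a,y)$ and $(a',y')$ are at $d_t$-distance at most $2\eta$, then $d(y,y')\le\omega_0(2\eta)$ and $t^{-1}d(a,a')\le2\lambda\eta+O(1/t)$. So (G1) holds for large $t$.

Consider a $d_t$-ball of radius $4$ centred at $(a_0,y_0)$. On it, $q_z(a,y)$ and $q_z(a,y_0)$ differ by $O(1/t)$ in the rescaled metric. For the rescaled metrics, $q_z(\cdot,y_0)$ is a $(\lambda,\lambda/t)$-quasi-isometry. If $t$ is large, every such map is within $\e_0/2$ of a $\lambda$-bi-Lipschitz homeomorphism $\psi\colon N_1\to N_2$ on any given ball of radius $4$. Indeed, after normalizing by dilations and translations, a sequence of counterexamples with $t\to\infty$ would subconverge to such a homeomorphism, by the Arzel\`a--Ascoli theorem.

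Thus for large $t$, the map $f_z$ is within $\e_0$ of $\phi=\psi\times\bar h_z$ on our ball. Both $\phi$ and $\phi^{-1}$ have modulus $\omega$. So (G2) holds, and Proposition~\ref{prop-gluing}(2) applies.
\endproof

\subsection{Proof of Theorem~\ref{thm-sym}}

Write $E_i=\mR^{k_i}\times Y_i$, with $Y_i$ of noncompact type or a point. We verify the hypotheses of Proposition~\ref{prop-carnot}. The blow-up argument in the next proof is that of the Mostow rigidity theorem, in the form used by Tukia \cite{Tukia}. Minimality takes the place of an ergodic measure.

\begin{lemma}\label{lem-symmetric}
Hypothesis \textup{(i)} holds for every coupling.
\end{lemma}
\proof
Take a family $f_z$. We use two theorems of Kleiner and Leeb \cite[Theorems~1.1.2 and 1.1.3]{KL}, whose constants depend only on the spaces and the quasi-isometry constants. First, the $Y_2$-component of $f_z$ is at bounded distance from a product of quasi-isometries $f_z^j$ between the irreducible factors of $Y_1$ and $Y_2$, matched by some bijection. Second, on a factor of rank at least two, $f_z^j$ is at bounded distance from a homothety.

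We may define $f_z^j$ by restricting $f_z$ to a fixed coordinate slice and projecting. Since the bounds are uniform, the bijection is locally constant in $z$, and $f_z^j$ is continuous in $z$.

On a factor of higher rank, let $\bar h_z^j$ be the homothety. It is unique, and uniqueness together with the uniform bound makes it continuous in $z$.

Matched factors of rank one are homothetic \cite{Mostow,Pansu}, and we identify both with one space $\mH$. The map $f_z^j$ induces a homeomorphism $\phi_z$ of $\partial\mH$, which is continuous in $z$ by the Morse lemma. For $y\in\mH$, let $\nu_y$ be the probability measure on $\partial\mH$ invariant under the stabilizer of $y$. For a homeomorphism $\phi$ of $\partial\mH$, let $\beta(\phi)(y)$ be the barycentre of $\phi_*\nu_y$. This is the unique minimum of the averaged Busemann function, which is proper and strictly convex \cite[Appendix~A]{BCG}. It is continuous in $(\phi,y)$, and
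$$\beta(\gamma'\phi\gamma)=\gamma'\beta(\phi)\gamma\qquad\text{for }\gamma,\gamma'\in I=\mathrm{Isom}(\mH).$$
Put $\bar h_z^j=\beta(\phi_z)$.

Both constructions commute with isometries, and depend only on the class of $f_z^j$ up to bounded distance. So $\bar h_z=\prod_j\bar h_z^j$ is continuous and equivariant. It remains to show that $\beta(\phi_z)$ is a homeomorphism. When $\dim\mH=2$, this is the theorem of Douady and Earle \cite{DE}.

Let $\dim\mH\ge3$. Write $\partial\mH=N\cup\{\infty\}$, with $N$ a Carnot group. The group $S\subset I$ generated by the translations and dilations of $N$ acts simply transitively on $\mH$. Fix $z$. The map $\phi_z$ is quasiconformal, so at almost every point it has a differential, which is an automorphism of $N$ commuting with the dilations \cite{Pansu}. Hence there are such an automorphism $\alpha$ and elements $\gamma_l,\gamma'_l\in I$ with
$$\gamma'_l\phi_z\gamma_l\longrightarrow\alpha\qquad\text{in }\mathrm{Homeo}(\partial\mH).$$
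The subgroup $I$ is closed in $\mathrm{Homeo}(\partial\mH)$. We have $\alpha S\alpha^{-1}=S$, and $I=SI_0$ with $I_0$ compact. So $I\alpha I=I\alpha I_0$ is closed.

Let $\Gamma'=G_1'\times G_2'$ be the finite-index normal subgroup preserving all the factors, and let $Z'$ be the clopen $\Gamma'$-minimal set containing $z$. The matching of factors is constant on $Z'$. The group $G_1'$ acts cocompactly on $\mH$, so $\gamma_l=g_l^{-1}\kappa_l$ with $g_l\in G_1'$ and $\kappa_l$ in a compact subset of $I$. Choose $g_l'\in G_2'$ so that the points $z_l=(g_l,g'_l)z$ stay in a compact set. Then
$$\gamma'_l\phi_z\gamma_l=(\gamma'_lg_l'^{-1})\,\phi_{z_l}\,\kappa_l .$$
Along a subsequence, $\kappa_l$ converges and $z_l\to z_\infty\in Z'$. Then $\gamma'_lg_l'^{-1}$ converges as well, and $\phi_{z_\infty}\in I\alpha I$. The set of $z'\in Z'$ with $\phi_{z'}\in I\alpha I$ is thus nonempty, closed and $\Gamma'$-invariant. So it contains $z$.

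Finally, fix $o\in\mH$. For $\sigma\in S$ we have $\beta(\alpha)(\sigma o)=(\alpha\sigma\alpha^{-1})\beta(\alpha)(o)$. Since $S$ is simply transitive, $\beta(\alpha)$ is a homeomorphism, and hence so is $\beta(\phi_z)$.
\endproof

When there is no Euclidean factor, the maps $\bar h_z$ already form a family of homeomorphisms. So for such bases, homeomorphism is equivalent to coupling with no assumption on the leaves.

We now verify (ii). Let $\Lambda\subset G_1$ consist of the elements which act on $\mR^{k_1}$ by translations and act trivially on $Y_1$. By Eberlein's theorem \cite{Eberlein}, $\Lambda$ is a lattice in $\mR^{k_1}$. It follows that the image of $G_1$ in $\mathrm{Isom}(Y_1)$ is discrete and cocompact, and that $\Lambda$ has finite index in the kernel. So for some $\rho>0$, every $g\ne1$ which moves a point of $Y_1$ by less than $\rho$ has image of finite order. Such a $g$ has a power in $\Lambda\setminus\{1\}$.

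The group $G_1$ acts orthogonally on $\Lambda$ by conjugation, so a normal subgroup of finite index centralizes $\Lambda$. The fixed set in $X_1$ of a nontrivial element of $\Lambda$ is closed and invariant under that subgroup, and is therefore clopen. It is empty, because points with trivial stabilizer are dense. This proves (ii), and with it Theorem~\ref{thm-sym}. \qed

\subsection{Proof of Theorem~\ref{thm-dad}}

We use three results of Guentner, Tessera and Yu \cite{GTY} on \emph{finite decomposition complexity} (FDC), a coarse property of spaces and of families of spaces. First, spaces of finite asymptotic dimension have FDC, and so does any family which embeds uniformly coarsely in one of them. Second, by their Fibering Theorem, the domain of a Lipschitz map has FDC if the target does and if, for each $\tau$, the family of preimages of balls of radius $\tau$ does. The third is their bounded rigidity theorem, which for finite asymptotic dimension is due to Chang, Ferry and Yu \cite{CFY}.

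\begin{thm}\label{thm-GTY}
Let $L$ be a complete Riemannian manifold of dimension at least $5$ which is uniformly contractible and has bounded geometry and FDC. Let $L'$ be a manifold of the same dimension with a continuous proper metric. Let $F\colon L\to L'$ and $F'\colon L'\to L$ be continuous coarse equivalences whose two composites are homotopic to the identity maps by homotopies with uniformly bounded tracks. Then $F$ is at bounded distance from a homeomorphism.
\end{thm}

Give each $E_i$ a Riemannian metric lifted from $M_i$, and fix a family $f_z$. The following is a uniform, relative version of Theorem~\ref{thm-GTY}.

\begin{prop}\label{prop-relative}
Suppose that $n\ge5$ and that $G_1$ has finite asymptotic dimension. For each $C>0$ there is a $D=D(C)\ge C$ with the following property. Let $z\in Z$, let $B\subset E_1$ be bounded and open, and let $A\subset B$. Then every embedding of $\cN_D(A)$ within $C$ of $f_z$ agrees on $A$ with an embedding of $B$ within $D$ of $f_z$.
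\end{prop}
\proof
Suppose that this fails for $C$. For each large integer $j$, take a counterexample $(z_j,A_j,B_j,u_j)$ with $D=j+1$. Below, \emph{bounded} means bounded independently of $j$.

\emph{Step 1: we place all the counterexamples in one leaf.} Fix $z\in Z$ and put $f=f_z$. The parameters $z'$ for which $f_{z'}$ is within $1$ of $f_{z_j}$ on $\cN_{j+1}(B_j)$ form a neighbourhood of $z_j$. By minimality, this neighbourhood contains a point $(g_1,g_2)z$ for infinitely many $g_1$. Translating by these elements, we may assume that:
\begin{itemize}
\item $u_j$ is an embedding of $\cN_j(A_j)$ within $C+1$ of $f$;
\item no embedding of $B_j$ within $j$ of $f$ agrees with $u_j$ on $A_j$;
\item the sets $\cN_j(B_j)$ form a locally finite collection, and are so far apart that $u=\bigcup u_j$ is an embedding of $O=\bigcup\cN_j(A_j)$.
\end{itemize}
Let $S\subset O$ be the union of the closed $(j-1)$-neighbourhoods of the $A_j$. The map $u$ is proper on subsets of $O$ that are closed in $E_1$. In particular $u(S)$ is closed.

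\emph{Step 2: we extend $u$ to a homotopy equivalence.} There is a $G_i$-equivariant map $\mu_i\colon E_i\times E_i\times[0,1]\to E_i$ with
$$\mu_i(a,b,0)=a,\qquad\mu_i(a,b,1)=b,\qquad\mu_i(a,a,t)=a.$$
It exists by obstruction theory, since $G_i$ acts freely and properly on $E_i\times E_i$ and $E_i$ is contractible. By cocompactness, the diameter of the path $\mu_i(a,b,\cdot)$ is bounded in terms of $d(a,b)$.

Let $f'$ be a continuous quasi-inverse of $f$, as in Lemma~\ref{lem-family}. Choose a continuous $\chi\colon E_1\to[0,1]$ which is $1$ on $S$ and has closed support in $O$. Define
$$F(a)=\mu_2\big(fa,ua,\chi(a)\big)\ \text{ on }O,\qquad F'(y)=\mu_1\big(f'y,u^{-1}y,\chi(u^{-1}y)\big)\ \text{ on }u(O),$$
and let $F=f$ and $F'=f'$ elsewhere. These maps are continuous, and are at bounded distance from $f$ and $f'$. We have $F=u$ on $S$ and $F'=u^{-1}$ on $u(S)$. The homotopies
$$H_t(a)=\mu_1(a,F'Fa,t),\qquad H'_t(y)=\mu_2(y,FF'y,t)$$
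have bounded tracks, and are stationary on $S$ and on $u(S)$ respectively.

We claim that the nonconstant tracks of $H$ and of $F'H'$ start at bounded distance from $E_1\setminus S$. This is clear for $H$. For $F'H'$, let $y\notin u(S)$ and suppose that $a=F'y$ lies in $S$. Then $u(a)=FF'y$ is at bounded distance from $y$. A minimizing geodesic from $u(a)$ to $y$ meets the frontier of $u(S)$. As $u$ is open, it does so at a point $u(b)$ with $b\in\partial S$. Then $d(ua,ub)$ is bounded, and hence so is $d(a,b)$.

\emph{Step 3: we magnify the metric inside $S$.} Let $\psi\ge0$ be a smooth compactly supported function whose $G_1$-translates sum to $1$. Fix $o\in E_1$, and set
$$\varphi(a)=\sum_{g\in G_1}\psi(g^{-1}a)\,d(go,E_1\setminus S)\ \ge\ 0.$$
Then $\varphi-d(\cdot,E_1\setminus S)$ is bounded, as is each derivative of $\varphi$ of positive order. Let $\ell$ be a Lipschitz constant for $\varphi$. Multiply the Riemannian metric by $e^{2\varphi}$, and call the resulting distance $d_\varphi$. Then $d\le d_\varphi$, and
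\begin{equation}\label{eq-conformal}
e^{\varphi(a)-\ell d(a,b)}\,d(a,b)\ \le\ d_\varphi(a,b)\ \le\ e^{\varphi(a)+\ell d(a,b)}\,d(a,b).
\end{equation}
For the upper bound, use a $d$-geodesic. For the lower bound, use the initial segment of $d$-length $d(a,b)$ of an arbitrary path from $a$ to $b$.

We check that $L=(E_1,d_\varphi)$ satisfies the hypotheses of Theorem~\ref{thm-GTY}. It is complete and has bounded curvature. By \eqref{eq-conformal}, its unit balls have volume bounded below. So it has bounded geometry.

Given $\tau$, put $T=\tau e^{\ell\tau}$. There is a $c$ such that every $d$-ball of radius $\tau'\le T$ contracts in the concentric ball of radius $c\tau'$. This holds because small balls are convex and $E_1$ is contractible with cocompact isometry group. By \eqref{eq-conformal}, the $d_\varphi$-ball of radius $\tau$ about $a$ lies in the $d$-ball of radius $Te^{-\varphi(a)}$. So it contracts in the $d_\varphi$-ball of radius $cTe^{\ell cT}$. Thus $L$ is uniformly contractible.

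The identity map $L\to(E_1,d)$ is Lipschitz, and its target has finite asymptotic dimension. By \eqref{eq-conformal} and cocompactness, the preimages of the $d$-balls of a given radius are uniformly bi-Lipschitz to rescaled subsets of one compact subset of $E_1$. That compact set has a bi-Lipschitz embedding in a Euclidean space. So these preimages form a family with FDC, and $L$ has FDC by the Fibering Theorem.

\emph{Step 4: we apply bounded rigidity.} Let $L'$ be $E_2$ with the metric
$$d_\varphi(F'y,F'y')+\min\{1,d(y,y')\}.$$
By Step~2, $\varphi$ is bounded on the nonconstant tracks of $H$ and $F'H'$. By \eqref{eq-conformal}, all these tracks have bounded $d_\varphi$-diameter. Hence $F$ and $F'$ satisfy the hypotheses of Theorem~\ref{thm-GTY}, and $F$ is at bounded distance from a homeomorphism $L\to L'$. Its inverse $w$ satisfies $d_\varphi(wy,F'y)\le c_0$ for some $c_0$ and all $y$.

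For $j\ge3$ and $a\in\cN_2(A_j)$ we have $F'ua=a$. So \eqref{eq-conformal} gives
$$d(a,wua)\le c_0\,e^{\ell c_0-\varphi(a)}.$$
On these sets $\varphi\ge j-O(1)$, so the right side tends to $0$ uniformly as $j\to\infty$. For large $j$, Corollary~\ref{cor-uniformEK} therefore gives an embedding $e_j\colon E_1\to E_1$, within $1$ of the identity, which equals $wu$ on $A_j$. The embedding $v_j=w^{-1}e_j$ equals $u_j$ on $A_j$, and $d(F'v_ja,a)\le c_0+1$ for all $a$. So $v_j$ is at bounded distance from $f$. For large $j$ this contradicts Step~1.
\endproof

We now prove Theorem~\ref{thm-dad}(1). Take $m$ from Lemma~\ref{lem-dadcover}. Put $\e_0=1$, $\e_i=2D(\e_{i-1})$ and $r=\e_m$. By Lemma~\ref{lem-family}, there is an $s$ for which every $f_z$ satisfies (G1). Only now choose an $(m,R)$-box cover with $R=(m+1)r+s$. This order of choices is possible because $D$ does not depend on the size of the pieces. Proposition~\ref{prop-relative} gives (G2), and Proposition~\ref{prop-gluing}(2) gives a family of homeomorphisms.

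In case (2) the group $G_1$ is virtually nilpotent, so the action has finite dynamic asymptotic dimension by \cite{CJMST}. This settles $n\ge5$.

Let $n\le4$. Then $E_i$ is a nilpotent Lie group $N_i$, and $G_i\subset N_i\rtimes\Phi_i$ for a finite group $\Phi_i$ of automorphisms. The Lie algebra is abelian, two-step, or the four-dimensional filiform algebra. In each case, every complement to the derived algebra is the first layer of a Carnot grading. Choose a $\Phi_i$-invariant complement and an invariant inner product on it. The resulting Carnot--Carath\'eodory metric is $G_i$-invariant, and Proposition~\ref{prop-carnot} applies with $Y_i$ a point. \qed

\subsection{Proof of Theorem~\ref{thm-tori}}\label{subsec-tori}

Here $E_i=\mR^n$ and $G_i=\mZ^n$. In a minimal action of an abelian group, every stabilizer equals the kernel. Let $K_i$ be the kernel of the action on $X_i$, and put
$$V_i=K_i\otimes\mR,\qquad L_i=V_i\cap\mZ^n,\qquad\overline G_i=\mZ^n/L_i,\qquad\overline X_i=X_i/L_i .$$
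The finite group $L_i/K_i$ acts freely on $X_i$. The free abelian group $\overline G_i$ acts freely and minimally on the Cantor set $\overline X_i$, and $\ofM_i=(\mR^n/V_i\times\overline X_i)/\overline G_i$. The map $\fM_i\to\ofM_i$ is a principal bundle with group $V_i/K_i$.

(1) Let $Z$ be a coupling. All its points have the same stabilizer in $\Gamma$, and this stabilizer is the graph of an isomorphism $\theta\colon K_1\to K_2$. Extend $\theta$ linearly to $V_1\to V_2$.

The group $L_1$ acts on the principal $\overline G_2$-bundle $Z/L_2\to X_1$ through $L_1/K_1$, which acts freely on the base. The same holds with the indices exchanged. So $\overline Z=Z/(L_1\times L_2)$ couples the actions on $\overline X_1$ and $\overline X_2$. By Proposition~\ref{prop-carnot}, it carries a family of homeomorphisms $\bar h_{\bar z}\colon\mR^n/V_1\to\mR^n/V_2$.

Any family $f_z$ on $Z$ satisfies $f_z(a+k)=f_z(a)+\theta k$ for $k\in K_1$. So we may average over the torus $V_1/K_1$, with its Haar probability measure:
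$$\hat f_z(a)=\int_{V_1/K_1}\big(f_z(a+v)-\theta v\big)\,dv .$$
This is again a family, and $\hat f_z(a+v)=\hat f_z(a)+\theta v$ for all $v\in V_1$. Choose a linear projection $\pi\colon\mR^n\to V_2$, and let $\iota\colon\mR^n/V_2\to\ker\pi$ be the associated section. Then
$$h_z(a)=\pi\hat f_z(a)+\iota\,\bar h_{\bar z}(a+V_1)$$
is a family. Each $h_z$ covers a homeomorphism and is an affine bijection on each coset of $V_1$, so it is a homeomorphism. Now apply Proposition~\ref{prop-coupling}.

(2) On a clopen set disjoint from its nontrivial $L_i/K_i$-translates, the quotient map $X_i\to\overline X_i$ conjugates the two pseudogroups. A return equivalence can be restricted to arbitrarily small clopen sets. So $\fM_1$ and $\fM_2$ are return equivalent exactly when $\ofM_1$ and $\ofM_2$ are. In that case $\mR^n/V_1$ and $\mR^n/V_2$ are quasi-isometric, by Proposition~\ref{prop-coupling}(3) and Lemma~\ref{lem-family}, so they have the same dimension. Theorem~\ref{thm-sym} now gives (2).

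(3) By (2), it suffices to show that the torus bundles are trivial. This is clear when $K_i=0$. In general, choose a complement $L_i'$ of $L_i$ in $\mZ^n$. The torus bundle is associated to the regular covering $((L_i'\otimes\mR)\times X_i)/L_i'\to\ofM_i$, whose group $L_i/K_i$ is finite. So its Euler class in $\check H^2(\ofM_i;K_i)$, which classifies it, is torsion.

If $n\le2$ and $K_i\ne0$, then $\ofM_i$ is one-dimensional and this group vanishes. If the action is equicontinuous, then $\ofM_i$ is an inverse limit of tori and this group is torsion-free. \qed

\section{Examples and counter-examples}\label{sec-examples}

\subsection{Proof of Theorem~\ref{thm-example}}

We use the squiral subshift of Baake and Grimm \cite{BG}. Its quotient by the change of sign is known to have $2$-torsion in second cohomology \cite{BGG}, which suggests it as a source of nontrivial Euler classes. The argument below does not depend on that computation.

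Write integers in base $3$ with digits $-1,0,1$, and define
$$x_0\colon\mZ^2\to\{\pm1\},\qquad x_0(p,q)=(-1)^{\#\{l\ \mid\ p_lq_l\ne0\}}.$$
Let $X$ be the orbit closure of $x_0$ under the shift $(gx)(v)=x(v+g)$. If $Q_k\subset\mZ^2$ is the square of side $3^k$ centred at $0$, then
\begin{equation}\label{eq-selfsimilar}
x_0(3^ku+v)=x_0(u)\,x_0(v)\qquad\text{for }u\in\mZ^2,\ v\in Q_k .
\end{equation}
Each block $3u+Q_1$ contains both signs, so both patterns $\pm x_0|_{Q_k}$ occur with bounded gaps. Hence $X$ is minimal and $X=-X$. The only constant row and column of $x_0$ are the coordinate axes, so $x_0$ has no period. Therefore $X$ is a Cantor set, and $\mZ^2$ acts freely on both $X$ and $X/\pm$.

Let $e_1,\dots,e_n$ be the standard basis of $\mZ^n$. Let $e_1$ and $e_2$ act by the shift on $X_1=X/\pm$ and on $X_2=X$. Let $e_3$ act on $X_2$ by $x\mapsto-x$, and let all remaining actions of basis vectors be trivial. The kernels are
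$$K_1=\langle e_3,e_4,\dots,e_n\rangle,\qquad K_2=\langle2e_3,e_4,\dots,e_n\rangle .$$
All leaves are homeomorphic to $\mR^2\times\mT^{n-2}$. Since $\ofM_1=\ofM_2$, the two bundles are return equivalent by Theorem~\ref{thm-tori}(2).

Suppose that they are homeomorphic. Then there is a coupling $Z$, with an isomorphism $\theta\colon K_1\to K_2$ as in Section~\ref{subsec-tori}. The element $\theta^{-1}(2e_3)$ is primitive in the direct summand $K_1$ of $G_1$, so some homomorphism $\xi\colon G_1\to\mZ$ sends it to $1$. Trivializing $p_2$ gives a locally constant $G_1$-equivariant map $\alpha\colon Z\to G_1$. The formula
$$c(g,p_2z)=\xi\alpha(gz)-\xi\alpha(z),\qquad g\in G_2,$$
defines a locally constant cocycle $G_2\times X\to\mZ$ with $c(2e_3,x)=-1$.

Put $b(x)=c(e_3,x)$, and put $w(g,x)=c(g,x)+c(g,-x)$ for $g\in\mZ^2$. Then $b(x)+b(-x)=-1$, and $w$ is a cocycle with $w(g,-x)=w(g,x)$. Expanding $c(g+e_3,x)$ in two ways gives
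\begin{equation}\label{eq-parity}
w(g,x)\equiv b(gx)-b(x)\pmod2 .
\end{equation}

Choose $k$ so that $b(x)$, $w(e_1,x)$ and $w(e_2,x)$ depend only on $x|_{Q_k}$. Let $x_u$ be the shift of $x_0$ by $3^ku$. By the cocycle identity, $w(3^ke_1,x_u)$ depends only on the restriction of $x_u$ to $Q_k\cup(Q_k+3^ke_1)$. By \eqref{eq-selfsimilar} and invariance under change of sign, it thus depends only on the product $x_0(u)x_0(u+e_1)$. Call its two values $h_+$ and $h_-$, and define $v_+$ and $v_-$ in the same way using $e_2$. By \eqref{eq-parity}, $h_+$ is even and $h_-$ is odd.

The values of $x_0$ at $(-1,0),(0,0),(1,0)$ are $+,+,+$, and its values at $(-1,1),(0,1),(1,1)$ are $-,+,-$. The cocycle identity around the two unit squares with these corners gives
$$h_++v_+=v_-+h_-,\qquad h_++v_-=v_++h_- .$$
Adding these gives $h_+=h_-$, a contradiction. \qed

\subsection{The remaining cases}\label{subsec-open}

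One would like to know whether return equivalence implies homeomorphism for all minimal Cantor bundles with a simply connected leaf over closed aspherical manifolds. This is a foliated analogue of the Borel Conjecture, and our results settle it only in the cases stated.

Theorem~\ref{thm-dad} does not reach measure-preserving actions of nonamenable groups, nor actions with nontrivial stabilizers. So for bases which are not locally symmetric of nonpositive curvature, it complements \cite[Theorem~1.5]{CHL} and does not contain it. We also leave open whether Theorem~\ref{thm-dad}(1) holds in dimensions $3$ and $4$. In dimension $4$, a counterexample to the Borel Conjecture for closed topological manifolds has been announced \cite{OpenAI}; we have made no use of it.

\end{document}
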